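\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\cT{\mathcal{T}}
\def\Mbar{\overline{M}}
\def\Db{\operatorname{D}^{\operatorname{b}}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}

\title{Hilbert's Syzygy Theorem for virtual resolutions beyond toric varieties}
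\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth projective toric variety $X$, every coherent sheaf has a resolution of length at most $\dim X$ by finite direct sums of line bundles, as predicted by Berkesch--Erman--Smith. We prove that the same bound holds on every projective bundle over a smooth projective variety whose Grothendieck group is generated by line bundles. We also prove that it survives blowing up any smooth center whose Grothendieck group is generated by ambient line bundles. As applications, we obtain the bound for all rational surfaces and for $\Mbar_{0,n}$. Finally, we show that the bound fails on Beauville's surface, a Mori dream space on which every coherent sheaf has a finite resolution by sums of line bundles.
\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Syzygy Theorem implies that every coherent sheaf on $\PP^n$ has a resolution of length at most $n$ by \emph{split bundles}, that is, by finite direct sums of line bundles. On a variety with a Cox ring, resolutions by split bundles are the sheafifications of the \emph{virtual resolutions} of Berkesch--Erman--Smith, who asked whether the same bound holds on smooth toric varieties \cite[Question~6.5]{BES20}. They proved it for products of projective spaces, Brown--Sayrafi proved it in Picard rank 2 \cite{BS24}, and Hanlon--Hicks--Lazarev proved it for all smooth projective toric varieties \cite{HHL24}; see also \cite{BE24,FH23,Yan26}. These proofs rest on a short resolution of the diagonal, which is built using the torus.

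The statement makes sense without a torus. Given a smooth projective variety $X$, let $\vdim X$ be the least $\ell$ such that every coherent sheaf on $X$ has a resolution of length at most $\ell$ by split bundles, and set $\vdim X=\infty$ if there is no such $\ell$. Skyscraper sheaves show that $\vdim X\ge \dim X$, so Hilbert's Syzygy Theorem for $X$ is the equality $\vdim X=\dim X$. An evident necessary condition is that $K_0(X)$ be generated, as a group, by line bundles.

The purpose of this paper is to prove the equality for a large class of non-toric varieties, and to show that the necessary condition is not sufficient. We work over an algebraically closed field $\kk$.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth projective variety.
\begin{enumerate}
\item Let $X$ be the projectivization of a vector bundle of rank at least $2$ on $Y$. If $K_0(Y)$ is generated by line bundles, then $\vdim X=\dim X$.
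\item Let $X$ be the blow-up of $Y$ along a smooth connected subvariety $Z$. If $\vdim Y=\dim Y$, and $K_0(Z)$ is generated by restrictions of line bundles on $Y$, then $\vdim X=\dim X$.
\end{enumerate}
\end{theorem}

The vector bundle in (1) is arbitrary, and we do not assume that Hilbert's Syzygy Theorem holds for the base in (1) or for the center in (2).

Our proof does not use a resolution of the diagonal of $X$. We start from a softer fact: a sheaf on a smooth projective $d$-fold whose class is a combination of line bundles is represented by a complex of split bundles in homological degrees $[0,d+1]$. This follows from Thomason's classification of dense subcategories \cite{Tho97} together with the technique of shortening perfect complexes by means of Koszul complexes, which is familiar in commutative algebra (cf.~\cite{RS03,FoH09}). Such a complex is one step too long. However, the sheaf is also represented by a complex in degrees $[-1,d]$. We decompose a sheaf on $X$ into pieces coming from the base or the center. The pieces in homological degree zero have room for an extra term at the top, and all others have room for one at the bottom. To reassemble the pieces without lengthening them, we must be able to choose their terms arbitrarily negative and, in the case of a blow-up, to extend their differentials from $Z$ to $Y$. Proposition~\ref{prop:uniform} provides both.

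\begin{corollary}\label{cor:examples}
We have $\vdim X=\dim X$ in each of the following cases:
\begin{enumerate}
\item $X$ is a smooth projective rational surface;
\item $X$ is the moduli space $\Mbar_{0,n}$ of stable $n$-pointed rational curves;
\item $X$ is obtained from a smooth projective toric variety by successively blowing up arbitrary points;
\item $X=Y\times\PP^1$, where $Y$ is smooth and projective and $K_0(Y)$ is generated by line bundles.
\end{enumerate}
\end{corollary}

Finite generation of the Cox ring therefore plays no role: in characteristic zero, it fails for $\Mbar_{0,n}$ when $n$ is large \cite{CT15}.

Outside the toric setting, the standard way to obtain the equality $\vdim X=\dim X$ is from a tilting bundle that is a sum of line bundles. Costa--Mir\'o-Roig construct such tilting bundles on projective bundles \cite{CM04}, and our use of large twists to remove higher extensions between consecutive pieces follows the same idea. Tilting bundles on blow-ups are constructed in \cite{TB26}, but tilting bundles with summands of higher rank do not give resolutions by split bundles. Theorem~\ref{thm:main} requires no tilting bundle or exceptional collection. For instance, by Theorem~\ref{thm:beauville} below, part (1) applies over a surface of general type.

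The softer fact above shows that $\vdim X$ is always $\dim X$, $\dim X+1$, or $\infty$ (Corollary~\ref{cor:soft}). One might expect that the middle value never occurs, at least for Mori dream spaces. Our second result shows that it does.

\begin{theorem}\label{thm:beauville}
Let $X$ be a smooth complex projective surface with $H^1(X,\OO_X)=0$.
\begin{enumerate}
\item If the smooth rational curves on $X$ are linearly independent in $\Pic X$, then $\vdim X\ge3$.
\item Beauville's surface $S$ is a Mori dream space, and $\vdim X=3$ whenever $X$ is birational to $S$.
\end{enumerate}
\end{theorem}

In particular, the bound of Berkesch--Erman--Smith does not extend to smooth Mori dream spaces, even to those on which all sheaves have finite virtual resolutions. It also follows that the hypothesis on $Y$ in Theorem~\ref{thm:main}(2) cannot be weakened to the one in Theorem~\ref{thm:main}(1).

These results fall short of a classification of the varieties satisfying Hilbert's Syzygy Theorem. We leave the following open.

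\begin{question}\label{question}
Suppose $X$ is rational and $K_0(X)$ is generated by line bundles. Is $\vdim X=\dim X$? Conversely, if $X$ is a complex surface with $H^1(X,\OO_X)=0$ and $\vdim X=2$, is $X$ rational?
\end{question}

We do not know the answer to the first question for the complete flag variety of type $G_2$; see Remark~\ref{rem:flags}.

\subsection*{Overview}
In \S\ref{sec:warmup}, we construct resolutions that are one step too long, with the control on their terms that we need later. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:examples} in \S\ref{sec:main}, and Theorem~\ref{thm:beauville} in \S\ref{sec:obstruction}.

\section{Warm-up: resolutions that are one step too long}\label{sec:warmup}

All complexes are bounded and indexed homologically, with $A[1]_i=A_{i-1}$. A \emph{split complex} is a complex of split bundles; no condition is imposed on its differentials. We use the following standard consequence of the hypercohomology spectral sequence.

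\begin{lemma}\label{lem:chain}
Let $P$ and $Q$ be complexes of vector bundles on a projective variety. If $\Ext^i(P_a,Q_b)=0$ for all $a,b$ and all $i>0$, then morphisms $P\to Q$ in the homotopy category and in the derived category coincide.
\end{lemma}

Throughout this section, $Y$ is a smooth projective variety with a very ample line bundle $\OO_Y(1)$, and $Z\subseteq Y$ is a smooth connected closed subvariety of dimension $d$. We allow $Z=Y$. Fix sections $f_0,\dots,f_d$ of $\OO_Y(1)$ with no common zero on $Z$.

\begin{definition}
An \emph{ambient complex} is a finite sequence of split bundles $A_i$ on $Y$ and maps $\partial\colon A_i\to A_{i-1}$ such that $\partial^2|_Z=0$. It \emph{represents} an object of $\Db(Z)$ if that object is isomorphic to the complex $A|_Z$. Given a set $\Lambda\subseteq\Pic Y$, we say $A$ has \emph{terms in $\Lambda$} if each $A_i$ is a direct sum of members of $\Lambda$.
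\end{definition}

Shifts, duals, and tensor products of ambient complexes are ambient complexes. When $Z=Y$, an ambient complex is a split complex.

\begin{example}\label{ex:T}
For $m\ge0$, the module $(t_0,\dots,t_d)^m(m)$ over $\kk[t_0,\dots,t_d]$ has a linear free resolution of length at most $d$. Substituting $f_i$ for $t_i$ gives an ambient complex $T^m$ in degrees $[0,d]$ whose $j$th term is a sum of copies of $\OO_Y(-j)$. Its restriction to $Z$ is the pullback of a locally free resolution of $\OO_{\PP^d}(m)$, so $T^m$ represents $\OO_Z(m)$. Thus $A$ and $A\otimes T^m(-m)$ represent the same object, and the terms of the latter become arbitrarily negative as $m$ grows.
\end{example}

The next lemma removes the top term of a complex at the cost of adding terms in lower degrees. It is important that the integer $e$ depends only on $\Lambda$.

\begin{lemma}\label{lem:trim}
For every finite set $\Lambda\subseteq\Pic Y$, there is an integer $e>0$ with the following property. Let $A$ be an ambient complex with terms in $\Lambda$ and with $A_i=0$ for $i>t$. Suppose the projection $A|_Z\to A_t|_Z[t]$ is zero in $\Db(Z)$. Then $A|_Z$ is represented by an ambient complex $A'$ such that $A'_i=0$ for $i\ge t$,
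\[
A'_{t-1-j}=A_{t-1-j}\oplus A_t(je)^{\binom{d+1}{j}}\quad\text{for } 1\le j\le d+1,
\]
and $A'_i=A_i$ for all other $i<t$.
\end{lemma}

\begin{proof}
By Serre vanishing, we may choose $e$ so that, for all $L,L'\in\Lambda$ and $j\ge1$, the line bundle $(L^\vee\otimes L')(je)|_Z$ has no higher cohomology and all of its sections extend to $Y$. Let $K$ be the dual Koszul complex on $f_0^e,\dots,f_d^e$, so that $K_{-j}=\OO_Y(je)^{\binom{d+1}{j}}$ for $0\le j\le d+1$. The complex $K|_Z$ is exact. Let $K_{<0}$ be the subcomplex in negative degrees.

We now work on $Z$ and omit restrictions from the notation. There is a degreewise split exact sequence of complexes
\[
0\to A_t\otimes K_{<0}[t]\to A_t\otimes K[t]\to A_t[t]\to0 .
\]
The obstruction to lifting the projection $A\to A_t[t]$ to a chain map $\varphi\colon A\to A_t\otimes K[t]$ is the homotopy class of the composite $A\to A_t[t]\to A_t\otimes K_{<0}[t+1]$. This composite is zero in $\Db(Z)$, so it is null-homotopic by Lemma~\ref{lem:chain}. Hence $\varphi$ exists. Its component $\varphi_t$ is the identity, and its other components extend to $Y$ by the choice of $e$.

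Since $K$ is exact, $\cone(\varphi)[-1]$ is quasi-isomorphic to $A$. Its terms in degrees $t$ and $t-1$ are $A_t$ and $A_{t-1}\oplus A_t$. Deleting these two copies of $A_t$ leaves a subcomplex $A'$ with the stated terms. The quotient by $A'$ is contractible because $\varphi_t$ is the identity.
\end{proof}

We recall Thomason's theorem \cite[Thm.~2.1]{Tho97}. Let $\cT$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, and suppose that every object of $\mathcal D$ is a summand of an object of $\cT$. Then an object of $\mathcal D$ lies in $\cT$ if and only if its class lies in the subgroup of $K_0(\mathcal D)$ generated by the objects of $\cT$.

\begin{proposition}\label{prop:uniform}
Let $\W$ be a coherent sheaf on $Z$ whose class in $K_0(Z)$ is an integer combination of restrictions of line bundles on $Y$. There is a finite set $\Lambda\subseteq\Pic Y$ such that, for every $m\ge0$, the sheaf $\W$ is represented by
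\begin{enumerate}
\item an ambient complex in degrees $[0,d+1]$, and
\item an ambient complex in degrees $[-1,d]$,
\end{enumerate}
both with terms in $\Lambda(-m)=\{L(-m)\colon L\in\Lambda\}$.
\end{proposition}

\begin{proof}
We first show that $\W$ is represented by some ambient complex. Let $\cT\subseteq\Db(Z)$ be the full subcategory of objects represented by ambient complexes. Consider a morphism $A|_Z\to B|_Z$ in $\Db(Z)$, where $A$ and $B$ are ambient complexes. Replacing $A$ with $A\otimes T^m(-m)$ for $m\gg0$, we may assume that there are no higher extensions from $A_a|_Z$ to $B_b|_Z$ and that every map $A_a|_Z\to B_b|_Z$ extends to $Y$. By Lemma~\ref{lem:chain}, our morphism is then a chain map, and its cone is the restriction of an ambient complex. Thus $\cT$ is triangulated. It contains the line bundles $\OO_Z(j)$, which generate $\Db(Z)$ as a thick subcategory \cite[Thm.~4]{Orl09}. Thomason's theorem now gives an ambient complex $A$ representing $\W$.

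Next, we arrange that $A_i=0$ for $i<0$. Using Example~\ref{ex:T} again, we may assume that
\begin{equation}\label{eq:negative}
\Ext^i_Z(A_a(-l)|_Z,\W)=0\quad\text{for all $a$, all $i>0$, and all $l\ge0$.}
\end{equation}
Suppose the lowest term of $A$ lies in degree $b<0$. The inclusion $A_b|_Z[b]\to A|_Z$ is an element of $\Ext^{-b}_Z(A_b|_Z,\W)=0$. We may therefore apply Lemma~\ref{lem:trim} to $A^\vee$ and dualize the result. This removes $A_b$ and adds copies of $A_b(-je)$ in degrees greater than $b$, so it preserves \eqref{eq:negative}. After finitely many steps, $A$ lies in nonnegative degrees.

Finally, $A\otimes T^m$ represents $\W(m)$. It lies in degrees $[0,t]$ and has terms in a finite set $\Lambda_t$, where $t\ge d+1$ and $\Lambda_t$ can be chosen independently of $m$. By Serre duality, $\Ext^i_Z(\W(m),L)=0$ for every line bundle $L$ on $Z$ and all $i>d$. Lemma~\ref{lem:trim} therefore applies. It produces a representative of $\W(m)$ in degrees at most $t-1$, with terms in a finite set $\Lambda_{t-1}\supseteq\Lambda_t$ that is again independent of $m$. The new terms lie in degrees at least $t-d-2$, which is nonnegative if $t\ge d+2$. Repeating this step, we reach a representative in degrees $[0,d+1]$, and one further step gives a representative in degrees $[-1,d]$. Take $\Lambda=\Lambda_d$, and twist by $\OO_Y(-m)$.
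\end{proof}

Taking $Z=Y$, we obtain:

\begin{corollary}\label{cor:soft}
Let $X$ be a smooth projective variety. If $K_0(X)$ is generated by line bundles, then $\vdim X$ is $\dim X$ or $\dim X+1$. Otherwise, $\vdim X=\infty$.
\end{corollary}

\section{Projective bundles and blow-ups}\label{sec:main}

\subsection{Gluing resolutions}

\begin{notation}
Given objects $F,A^0,\dots,A^r$ of a triangulated category, we write $F\in A^0*\cdots*A^r$ if there are exact triangles $F^{l-1}\to F^l\to A^l\to F^{l-1}[1]$ for $0\le l\le r$, with $F^{-1}=0$ and $F^r\cong F$. Exact functors preserve such expressions. By the octahedral axiom, we may substitute an expression of the same kind for any $A^l$.
\end{notation}

\begin{lemma}\label{lem:glue}
Let $\F$ be a coherent sheaf on a smooth projective variety $X$. Suppose $\F\in P^0*\cdots*P^r$, where each $P^l$ is a split complex in degrees $[0,n]$, and
\[
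\Ext^i(P^l_a,P^{l'}_b)=0\quad\text{for all $l'<l$, all $a,b$, and all $i>0$.}
\]
Then $\F$ has a resolution of length at most $n$ by split bundles.
\end{lemma}

\begin{proof}
Suppose inductively that $F^{l-1}$ is isomorphic to a complex $Q$ with $Q_a=\bigoplus_{l'<l}P^{l'}_a$. By Lemma~\ref{lem:chain}, the connecting morphism $P^l[-1]\to Q$ is a chain map. Its cone is isomorphic to $F^l$ and has terms $Q_a\oplus P^l_a$. We conclude that $\F$ is isomorphic in $\Db(X)$ to a split complex in degrees $[0,n]$, which is then a resolution of $\F$.
\end{proof}

\subsection{Projective bundles}

Let $p\colon E\to Z$ be the projectivization of a vector bundle of rank $r+1$ on a smooth projective variety. For $0\le j\le r$, define an exact functor
\[
q_j\colon\Db(E)\to\Db(Z),\qquad q_j(G)=\mathbf Rp_*\bigl(G\otimes\Omega^j_p\otimes\OO_p(j)\bigr)[j].
\]
By Bott's formula, for $0\le j,k\le r$ and $W\in\Db(Z)$ we have
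\begin{equation}\label{eq:bott}
q_j\bigl(p^*W\otimes\OO_p(-k)\bigr)\cong
\begin{cases}W,&k=j;\\0,&k\ne j.\end{cases}
\end{equation}
Call a coherent sheaf $\G$ on $E$ \emph{positive} if, for each $j$, we have $q_j(\G)\cong\G_j[j]$ for a sheaf $\G_j$. Every coherent sheaf becomes positive after twisting by a sufficiently high power of $\OO_p(1)$. For a positive sheaf, the relative form of Beilinson's resolution \cite{Bei78,Orl93} gives
\begin{equation}\label{eq:beilinson}
\G\in p^*\G_0*\bigl(p^*\G_1\otimes\OO_p(-1)\bigr)[1]*\cdots*\bigl(p^*\G_r\otimes\OO_p(-r)\bigr)[r].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $p\colon X\to Y$ be the projection, $r\ge1$ its relative dimension, and $d=\dim Y$. Let $\G$ be a coherent sheaf on $X$. Twisting, we may assume $\G$ is positive. We apply Proposition~\ref{prop:uniform}, with $Z=Y$, to the sheaves $\G_j$ in \eqref{eq:beilinson}. Represent $\G_0$ by a split complex $B^0$ in degrees $[0,d+1]$, and represent $\G_j$, for $j\ge1$, by a split complex $B^j$ in degrees $[-1,d]$. Then each complex
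\[
P^j=p^*B^j\otimes\OO_p(-j)[j]
\]
lies in degrees $[0,d+r]$.

For $j'<j$ and line bundles $L,L'$ on $Y$, we have
\[
\Ext^i\bigl(p^*(L(-m))\otimes\OO_p(-j),\,p^*L'\otimes\OO_p(-j')\bigr)
\cong H^i\bigl(Y,(L^\vee\otimes L')(m)\otimes p_*\OO_p(j-j')\bigr),
\]
which vanishes for $i>0$ and $m\gg0$. Choose $B^0,B^1,\dots,B^r$ in this order. The finite set $\Lambda$ in Proposition~\ref{prop:uniform} does not depend on $m$, so at each step we can take $m$ large enough that there are no higher extensions from the terms of $P^j$ to those of the earlier complexes. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Complexes supported on the exceptional divisor}

Let $\pi\colon X\to Y$ be the blow-up of a smooth projective $n$-fold along a smooth connected subvariety $Z$ of dimension $d$ and codimension $c=n-d$. We may assume $c\ge2$. Let $\iota\colon E\to X$ be the inclusion of the exceptional divisor, $s\in H^0(X,\OO_X(E))$ its equation, and $p\colon E\to Z$ the projection. Thus $p$ is a $\PP^{c-1}$-bundle, and $\OO_X(E)|_E=\OO_p(-1)$. For $k\in\ZZ$ and $W\in\Db(Z)$, set
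\[
\Phi_k(W)=\iota_*p^*W\otimes\OO_X(kE)\cong\iota_*\bigl(p^*W\otimes\OO_p(-k)\bigr).
\]

The next lemma is the reason for introducing ambient complexes. The map $h$ in its proof is Eisenbud's operator from \cite[\S1]{Eis80}.

\begin{lemma}\label{lem:lift}
If an ambient complex $B$ represents $W\in\Db(Z)$, then $\Phi_k(W)$ is isomorphic to a split complex $P$ on $X$ with
\[
P_i=\pi^*B_i\otimes\OO_X(kE)\ \oplus\ \pi^*B_{i-1}\otimes\OO_X((k-1)E).
\]
\end{lemma}

\begin{proof}
We may assume $k=0$. Write $\partial$ also for the pullback of the differential of $B$. Since $\partial^2$ vanishes on $E$, we have $\partial^2=sh$ for maps $h\colon\pi^*B_i\to\pi^*B_{i-2}\otimes\OO_X(-E)$. As $s$ is a nonzerodivisor, $h$ commutes with $\partial$. It follows that
\[
D(u,v)=(\partial u+sv,\,-hu-\partial v)
\]
satisfies $D^2=0$, and we take this as the differential of $P$. The map $(u,v)\mapsto u|_E$ is a surjective chain map $P\to\iota_*p^*(B|_Z)$. Its kernel consists of the local sections $(su',v)$. If such a section is a cycle, then $v=-\partial u'$, so it equals $D(0,u')$. Hence the kernel is exact.
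\end{proof}

\subsection{Decomposing a sheaf on the blow-up}

Orlov's blow-up formula (\cite{Orl93}; see also \cite[\S11.2]{Huy06}) is the semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\Db(X)=\bigl\langle\Phi_{c-1}\Db(Z),\dots,\Phi_1\Db(Z),\mathbf L\pi^*\Db(Y)\bigr\rangle.
\end{equation}
We need a variant that controls the homological degrees of the pieces. To handle sheaves with torsion along $E$, we allow the functors $\Phi_k$ for all $k\ge1$.

\begin{proposition}\label{prop:decompose}
Let $\F$ be a coherent sheaf on $X$. After replacing $\F$ with $\F\otimes\OO_X(-aE)$ for $a\gg0$, we have
\[
\F\in\mathbf L\pi^*\F_0*\Phi_{k_1}(\W_1)[j_1]*\cdots*\Phi_{k_r}(\W_r)[j_r],
\]
where $\F_0$ is a coherent sheaf on $Y$, the $\W_l$ are coherent sheaves on $Z$, and
\begin{enumerate}
\item $0\le j_l\le c-1$ and $k_l\ge1$ for all $l$;
\item $k_{l'}\le k_l+c-2$ whenever $l'<l$.
\end{enumerate}
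\end{proposition}

\begin{proof}
Choose $N$ so that $s^N$ annihilates all local sections of $\F$ supported on $E$, and let $\F'$ be the image of $s^N\colon\F\otimes\OO_X(-NE)\to\F$. Then $s$ is a nonzerodivisor on $\F'$. Filtering $\F/\F'$ by the powers of $s$ gives
\begin{equation}\label{eq:torsion}
\F\in\F'*\iota_*\G^1*\cdots*\iota_*\G^N
\end{equation}
for coherent sheaves $\G^u$ on $E$. Since $\OO_X(-E)$ is $\pi$-ample, we may assume after twisting that $\F_0=\mathbf R\pi_*\F'$ is a sheaf, and that $\F'|_E$ and all of the sheaves $\G^u\otimes\OO_p(u)$ are positive.

We first decompose $\F'$. By \eqref{eq:orlov}, and because $\mathbf R\pi_*\Phi_k=0$ for $1\le k\le c-1$, there are objects $V_k\in\Db(Z)$ with
\begin{equation}\label{eq:components}
\F'\in\mathbf L\pi^*\F_0*\Phi_1(V_1)*\cdots*\Phi_{c-1}(V_{c-1}).
\end{equation}
Set $V_c=0$. Fix $j$ with $1\le j\le c-1$, and apply $q_j\circ\mathbf L\iota^*$ to \eqref{eq:components}. As $s$ is a nonzerodivisor on $\F'$, we have $\mathbf L\iota^*\F'=\F'|_E$, so $\F'$ is sent to $\mathcal H_j[j]$ for a sheaf $\mathcal H_j$ on $Z$. The object $\mathbf L\iota^*\mathbf L\pi^*\F_0$ is pulled back from $Z$, so $q_j$ annihilates it by \eqref{eq:bott}. The standard triangle for a Cartier divisor gives
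\[
\mathbf L\iota^*\Phi_k(V_k)\in\bigl(p^*V_k\otimes\OO_p(1-k)\bigr)[1]*\bigl(p^*V_k\otimes\OO_p(-k)\bigr).
\]
By \eqref{eq:bott}, the functor $q_j$ sends this object to $V_j$ if $k=j$, to $V_{j+1}[1]$ if $k=j+1$, and to zero otherwise. We conclude that $\mathcal H_j[j]\in V_j*V_{j+1}[1]$, or equivalently that $V_j\in V_{j+1}*\mathcal H_j[j]$. Descending induction gives
\[
V_k\in\mathcal H_{c-1}[c-1]*\cdots*\mathcal H_k[k].
\]
Substituting into \eqref{eq:components}, we express $\F'$ in terms of $\mathbf L\pi^*\F_0$, followed by pieces $\Phi_k(\mathcal H_j)[j]$ with $1\le k\le j\le c-1$. These pieces satisfy (1). They satisfy (2) among themselves, since all of their indices $k$ lie in $[1,c-1]$.

Next, apply \eqref{eq:beilinson} to $\G^u\otimes\OO_p(u)$, twist back, and push forward. This gives sheaves $\G^u_j$ on $Z$ with
\[
\iota_*\G^u\in\Phi_u(\G^u_0)*\Phi_{u+1}(\G^u_1)[1]*\cdots*\Phi_{u+c-1}(\G^u_{c-1})[c-1].
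\]
Substitute these expressions into \eqref{eq:torsion}. Condition (1) is clear. The pieces of $\iota_*\G^u$ have increasing indices $k\ge u$, and every piece preceding all of them has index at most $u+c-2$. This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

\begin{proof}
Let $\F$ be a coherent sheaf on $X$. Twisting, we may assume it has a decomposition as in Proposition~\ref{prop:decompose}. Since $\vdim Y=n$, the sheaf $\F_0$ has a resolution of length at most $n$ by split bundles. Its pullback $P^0$ is a split complex in degrees $[0,n]$ that is isomorphic to $\mathbf L\pi^*\F_0$.

By our hypothesis on $K_0(Z)$, Proposition~\ref{prop:uniform} applies to each $\W_l$. Represent $\W_l$ by an ambient complex $B^l$ in degrees $[0,d+1]$ if $j_l=0$, and in degrees $[-1,d]$ if $j_l\ge1$. Lemma~\ref{lem:lift} gives a split complex $P^l\cong\Phi_{k_l}(\W_l)[j_l]$, which lies in degrees
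\[
[0,d+2]\quad\text{if } j_l=0,\qquad\text{and}\qquad [j_l-1,\,j_l+d+1]\quad\text{if } j_l\ge1.
\]
Both intervals are contained in $[0,n]$, because $c\ge2$ and $j_l\le c-1$.

It remains to choose the $B^l$ so that Lemma~\ref{lem:glue} applies. Suppose $P^0,\dots,P^{l-1}$ have been chosen. The summands of $P^l$ have the form $\pi^*(L(-m))\otimes\OO_X(kE)$, where $k\ge k_l-1$ and $L$ lies in a finite set independent of $m$. The summands of the earlier complexes have the form $\pi^*L'\otimes\OO_X(k'E)$, where $k'\le k_l+c-2$ by Proposition~\ref{prop:decompose}; this includes the summands of $P^0$, for which $k'=0$. Thus $k'-k\le c-1$, and so $\mathbf R^i\pi_*\OO_X((k'-k)E)=0$ for $i>0$. The $i$th Ext group from the first summand to the second is therefore
\[
H^i\bigl(Y,(L^\vee\otimes L')(m)\otimes\pi_*\OO_X((k'-k)E)\bigr).
\]
Only finitely many $L,L',k,k'$ occur, so all of these groups vanish for $i>0$ once $m$ is large enough. Choose $B^l$ using such an $m$. Lemma~\ref{lem:glue} now gives a resolution of $\F$ of length at most $n$.
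\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Part (4) is a case of Theorem~\ref{thm:main}(1). The hypothesis on $Z$ in Theorem~\ref{thm:main}(2) holds when $Z$ is a point, so (3) follows from the toric case \cite{HHL24}. Every smooth projective rational surface is an iterated point blow-up of $\PP^2$ or of a Hirzebruch surface, which gives (1).

We prove (2) by induction on $n$, the case $n=3$ being trivial. Suppose it holds for $\Mbar_{0,n}$. Then it holds for $\Mbar_{0,n}\times\PP^1$ by (4). We use the following results of Keel \cite{Kee92}. The variety $\Mbar_{0,n+1}$ is obtained from $\Mbar_{0,n}\times\PP^1$ by a sequence of blow-ups along smooth centers of codimension 2, each connected component $Z$ of which projects isomorphically onto a boundary divisor
\[
D\cong\Mbar_{0,a+1}\times\Mbar_{0,n-a+1}
\]
of $\Mbar_{0,n}$. Moreover, the Chow ring of this product is generated by divisor classes pulled back from the two factors.

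Each projection of $D$ onto a factor extends to a forgetful map on $\Mbar_{0,n}$: keep the markings on one side of the node and a single marking on the other. Hence the Chow ring of $Z$ is generated by first Chern classes of ambient line bundles. The Chow ring surjects onto the associated graded ring of the codimension filtration on $K_0(Z)$, with $c_1(L)$ mapping to $1-[L^\vee]$ \cite[Ex.~15.1.5]{Ful98}. It follows that $K_0(Z)$ is generated by ambient line bundles, so Theorem~\ref{thm:main}(2) applies to each blow-up in turn.
\end{proof}

\begin{remark}\label{rem:flags}
The Grothendieck group of any complete flag variety $G/B$ is generated by line bundles \cite{Ste75,Pan94}. Thus $\vdim G/B\le\dim G/B+1$, and Hilbert's Syzygy Theorem holds for $G/B\times\PP^1$. In types $A$ and $C$ it holds for $G/B$ itself, which is a tower of projective bundles. In type $G_2$, the flag variety is a $\PP^1$-bundle over a five-dimensional quadric, but the Grothendieck group of the quadric is not generated by line bundles, so Theorem~\ref{thm:main}(1) does not apply to this fibration.
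\end{remark}

\section{An obstruction on surfaces}\label{sec:obstruction}

In this section, $\kk=\CC$, and $X$ is a smooth projective surface with canonical bundle $\omega$. Suppose a point $x\in X$ has a resolution
\[
0\to G_2\to G_1\to G_0\xrightarrow{\varepsilon}\OO_x\to0
\]
by split bundles, and fix a decomposition of each $G_i$ into line bundles. The dual complex $G^\vee$ has homology only in degree $-2$, where it is isomorphic to $\OO_x$. Write $\varepsilon'\colon G_2^\vee\to\OO_x$ for the resulting surjection. Call a summand $A$ of $G_0$ \emph{active} if $\varepsilon|_A\ne0$, and call a summand $C$ of $G_2$ \emph{active} if $\varepsilon'|_{C^\vee}\ne0$.

The following lemma is a form of the Cayley--Bacharach theorem.

\begin{lemma}\label{lem:CB}
If $A\subseteq G_0$ and $C\subseteq G_2$ are active, then every section of $\omega\otimes A\otimes C^\vee$ vanishes at $x$.
\end{lemma}

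\begin{proof}
Let $\delta\colon\OO_x\cong G\to C[2]$ be the projection. Its dual is $\varepsilon'|_{C^\vee}[-2]$, so $\delta\ne0$. A section that does not vanish at $x$ gives a chain map $\gamma\colon C\otimes\omega^\vee\to A\to G$ that is nonzero in $\Db(X)$. By Serre duality, composition
\[
\Hom(\OO_x,C[2])\times\Hom(C\otimes\omega^\vee,\OO_x)\to H^2(X,\omega)
\]
is a perfect pairing of one-dimensional spaces, so $\delta\gamma\ne0$. But $\delta\gamma$ is zero as a chain map, since $\gamma$ is concentrated in degree $0$ and $\delta$ in degree $2$.
\end{proof}

Form a directed graph whose vertices are the chosen summands of the $G_i$, with an arrow for each nonzero entry of the differential. Let $G'\subseteq G$ be the sum of the summands that can be reached from an active summand of $G_2$, allowing paths of length zero. Let $G''\subseteq G'$ be the sum of the summands of $G'$ from which no active summand of $G_0$ can be reached. Both are subcomplexes, and we set $M=G'/G''$. By construction, every nonzero entry of the differential of $M$ lies on a path from an active summand of $G_2$ to an active summand of $G_0$.

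\begin{lemma}\label{lem:core}
The sheaf $\OO_x$ is a direct summand of $M$ in $\Db(X)$.
\end{lemma}

\begin{proof}
Since $G'_2$ contains the active summands of $G_2$, the quasi-isomorphism $G^\vee\to\OO_x[-2]$ factors through the quotient map $G^\vee\to(G')^\vee$. The latter is therefore a split monomorphism in $\Db(X)$, and so $G'\to G\cong\OO_x$ is a split epimorphism. This map vanishes on $G''$, so it factors through $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beauville}]
We begin with (1). Since $H^1(X,\OO_X)=0$, the group $\Pic X$ is finitely generated. By hypothesis, $X$ therefore contains only finitely many smooth rational curves. Let $U$ be the complement of their union. Every unit on $U$ is constant, as its divisor is a linear relation among these curves. Because $\Pic X$ is countable, we may choose $x\in U$ that is not a base point of any line bundle having a nonzero section.

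Suppose $\OO_x$ has a resolution $G$ as above. Let $\Gamma$ be an irreducible component of the zero divisor of a nonzero entry of the differential of $M$. This entry lies on a path from an active summand $C\subseteq G_2$ to an active summand $A\subseteq G_0$, so $A\otimes C^\vee\otimes\OO_X(-\Gamma)$ has a nonzero section. By Lemma~\ref{lem:CB} and the choice of $x$, we have $H^0(X,\omega\otimes A\otimes C^\vee)=0$. Hence $H^0(X,\omega(\Gamma))=0$. Since $H^1(X,\omega)=0$, adjunction gives $H^0(\Gamma,\omega_\Gamma)=0$. Thus $\Gamma$ has arithmetic genus zero, so it is a smooth rational curve.

It follows that every nonzero entry of the differential of $M$ is an isomorphism over $U$. In each connected component of the graph of $M$, choose a spanning tree, and use its arrows to identify the summands of that component with a single line bundle on $U$. The remaining nonzero entries become units on $U$, and hence constants. So $M|_U$ is a direct sum of complexes, each of which is a line bundle tensored with a complex of vector spaces. Its homology is therefore locally free, contradicting Lemma~\ref{lem:core}. This proves (1).

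For (2), recall that Beauville's surface is the quotient $S=(F\times F)/(\ZZ/5)^2$ of the square of the Fermat quintic curve $F$ by a free action preserving both projections. It has $p_g=q=0$ and $b_2=2$ \cite[Ex.~X.13(4)]{Bea96}. The two projections induce fibrations $S\to\PP^1$. Their fiber classes are semiample, independent, and of square zero, so they generate both the nef cone and the effective cone. Hence $S$ is a Mori dream space in the sense of \cite{HK00}.

We next check that $K_0(S)$ is generated by line bundles. The surface $S$ is dominated by a product of curves and has $p_g=q=0$, so all of its points are rationally equivalent, by Kimura's theorem \cite{Kim05}. Every class in $K_0(S)$ of rank zero and trivial determinant is therefore a multiple of $[\OO_x]$, for any fixed $x\in S$. As $p_g=0$, every class in $H^2(S,\ZZ)$ is algebraic, so Poincar\'e duality gives line bundles $L,L'$ with $L\cdot L'=1$. Then $[\OO_x]=(1-[L^\vee])(1-[L'^\vee])$, as required.

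Now let $X$ be birational to $S$. Any morphism $\PP^1\to S$ lifts to the \'etale cover $F\times F$ and is therefore constant. Thus $X$ is an iterated point blow-up of $S$, and its rational curves are the exceptional ones, which are linearly independent. By (1), we have $\vdim X\ge3$. By \eqref{eq:orlov}, each point blow-up adds the single generator $[\OO(E)]-[\OO]$ to the Grothendieck group, so $K_0(X)$ is generated by line bundles. Corollary~\ref{cor:soft} gives $\vdim X=3$.
\end{proof}

\begin{remark}
Combining our two theorems, we have $\vdim(S\times\PP^1)=\vdim S=3$. Thus $\vdim$ is not additive under products, and Hilbert's Syzygy Theorem does not descend along projective bundles.
\end{remark}

\end{document}
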